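\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{The Landau--Lifshitz equation, the Darboux dressing, and the exact height of a magnetic rogue wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic rogue waves of Yurov and Yurov, the P-breathers and the ``impacton'', solve the Landau--Lifshitz equation only in the small-amplitude limit. In this article we drop that approximation and find how far the magnetization can turn away from the easy axis. For the undamped equation, uniaxial or biaxial, we prove that the tilt angle of every localized solution is bounded by an explicit conserved quantity $\Theta$, with no assumption on the spectrum. For a regular spectrum, $\Theta$ is the sum of the peak angles of the solitons plus an integral over the radiation, and $\min(\Theta,\pi)$ is the exact supremum of the tilt over all solutions with that spectrum. For the uniaxial nanowire we also obtain exact impactons and P-breathers of every order $N$. Until they reach full reversal, their peak angles are $2N\arcsin\beta$ and $(2N+1)\theta_0$, where $\beta$ is the inverse soliton width and $\theta_0$ is the cone angle of the background spin wave.
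\end{abstract}

\section{Introduction}

The Darboux transformation (DT) turns one solution of an integrable equation into another by adding a point to the spectrum of the associated linear problem \cite{MS}. It also controls the size of the new solution. For the focusing nonlinear Schr\"odinger equation (NLS), a DT at the spectral point $\alpha+i\beta$ changes the solution by at most $2\beta$, and successive changes can be made to add up. This is why the $N$-th Peregrine breather, or $P_N$-breather, is $2N+1$ times higher than its background.

We will ask the same question about a magnet, where the unknown is a unit vector and the height of a wave is an angle. Our model is the Landau--Lifshitz equation (LL)
\begin{equation}\label{LL}
\vec m_t=\vec m\times(\vec m_{xx}+J\vec m),\qquad |\vec m|=1,\qquad J=\diag(0,k^2,1),\quad 0\le k<1 .
\end{equation}
Any anisotropy $J_1\le J_2<J_3$ takes this form after a shift of $J$ and a rescaling. The easy axis is $\vec e_3$, and the \emph{tilt} is $\theta=\arccos m_3$. The case $k=0$ is the undamped nanowire of Yurov and Yurov \cite{YY}. Their spin-transfer torque and external field disappear in a moving and rotating frame, and this does not change $\theta$.

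In \cite{YY} the equation was replaced by NLS under the assumption $\theta\ll1$. A binary DT then gave the P-breathers of \cite{DGKM} and the ``impacton'', a short-lived peak formed by two equal solitons (in spectral terms, the double-pole soliton of \cite{ZS}). The approximation is least reliable at the peak itself, and it cannot tell whether a collision reverses the magnetization.

For NLS much more is now known. Rogue waves and multiple-pole solitons are available in every order \cite{GLL,BM,BB}. Chin et al.\ \cite{Chin} proved a peak-height formula for DT on general backgrounds. The sharp bound for pure $N$-solitons, due to Girotti et al., is the starting point of \cite{GMM}, and it has a lattice analogue \cite{AL}. Bertola and Tovbis \cite{BT} and Wright \cite{W} found the maximal amplitudes of finite-gap solutions, and Wright has recently treated the mKdV and sine-Gordon equations. All these height formulas concern finite-dimensional families of solutions.

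For LL one has the elliptic Lax pair \cite{Sk,BR}, the Riemann--Hilbert problem on a torus \cite{Mi,Ro,DIP}, soliton dressing \cite{Bo} and a loop-group description \cite{CHMS}. Exact solutions include breathers on a spin wave \cite{KR}, first-order spin rogue waves \cite{Li} and high-order solitons of the isotropic model \cite{BGL}. We know of no height law for LL.

Here we obtain one, for \emph{all} localized solutions and not only the explicit ones. With $k'=\sqrt{1-k^2}$, eigenvalues $\lambda_l$ and scattering coefficient $b$, it reads, for a regular spectrum,
\begin{equation}\label{law}
\theta(x,t)\le\Theta=2\sum_l\Im\arsinh\frac{\lambda_l}{k'}+\frac1\pi\int_{-\infty}^{\infty}\frac{\artanh|b|}{\sqrt{\lambda^2+k'^2}}\,d\lambda .
\end{equation}
Theorem 1 (Section \ref{sec:bound}) proves this in a form valid for every spectrum. Theorem 2 (Section \ref{sec:sharp}) shows that it cannot be improved for any regular spectrum, apart from the trivial bound $\theta\le\pi$. The idea is to split the Jost matrix into Darboux factors and one radiation factor, as in the classical factorizations of Potapov and of Wiener and Masani \cite{PWM}, and to compute how far each factor can rotate the spin. All the factors turn out to rotate farthest about one and the same axis, and this makes the bound sharp.

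\section{The Lax pair and its Jost matrix}\label{sec:Lax}

Let $K,K'$ be the complete elliptic integrals for the modulus $k$, and put
\[
w_1=\frac1{\sn s},\qquad w_2=\frac{\dn s}{\sn s},\qquad w_3=\frac{\cn s}{\sn s}.
\]
Then $w_j^2=w_1^2-J_j$, $w_1'=-w_2w_3$ (and cyclically), and $w_j=1/s+O(s)$. For a real vector field $\vec y\perp\vec m$ define, with the Pauli matrices $\sigma_j$,
\begin{equation}\label{UV}
U=-\frac i2\sum_j w_jm_j\sigma_j,\qquad V=-\frac i2\sum_j(w_j'm_j+w_jy_j)\sigma_j .
\end{equation}
A direct computation gives
\begin{multline}\label{zc}
U_t-V_x+[U,V]\\=-\frac i2\sum_j\Big[w_j(\vec m_t-\vec y_x-\vec m\times J\vec m)_j-w_j'(\vec m_x+\vec m\times\vec y)_j\Big]\sigma_j .
\end{multline}
So the system $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ is compatible exactly when $\vec y=\vec m\times\vec m_x$ and $\vec m$ solves \eqref{LL}. This is the Lax pair of \cite{Sk,BR}.

We will use two more spectral variables,
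\[
\lambda=-w_3(s),\qquad p=\arsinh(\lambda/k'),\qquad dp=w_1\,ds .
\]
One has $\Im\lambda>0$ for $0<\Im s<2K'$, and $\lambda'=w_1w_2\ge k'$ for real $s$. The function $\lambda$ maps the rectangle $\Pi=\{0<\Re s<2K,\ 0<\Im s<K'\}$ conformally onto the upper half-plane cut along $[ik',i\infty)$. Hence $p$ maps $\Pi$ onto the strip $0<\Im p<\pi/2$. The bottom side goes to the real axis, and the other three sides go to the line $\Im p=\pi/2$. We regard functions on $\overline\Pi$ also as functions of $p$. All integrals in $dp$ are over the real axis.

The matrices $U$ and $V$ are skew-Hermitian for real $s$, and both obey
\begin{equation}\label{sym}
F(s+2K)=\sigma_3F(s)\sigma_3,\qquad F(\bar s+2iK')=\sigma_3\overline{F(s)}\sigma_3 .
\end{equation}
The variable $z=e^{i\pi s/2K}$ turns the strip $0<\Im s<2K'$ into the annulus $q<|z|<1$, where $q=e^{-\pi K'/K}$. For $k=0$ we have $K'=\infty$ and $q=0$. In that case ``annulus'' will mean the whole unit disc, the \emph{middle line} $\Im s=K'$ will mean the point $z=0$, and the second condition in \eqref{sym} will mean that $F$ is real at this point.

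Let $\A$ be the real algebra of $2\times2$ matrix functions that are holomorphic in the annulus, smooth up to its boundary, and satisfy \eqref{sym}. It is closed under $d/ds$. The Laurent coefficients $F_n$ of its elements are diagonal for even $n$, off-diagonal for odd $n$, and satisfy
\begin{equation}\label{Laurent}
F_{-n}=q^n\sigma_3\overline{F_n}\sigma_3,\qquad n\ge0\quad(q^0=1).
\end{equation}
We write $^+$ for the conjugate transpose, $\|\cdot\|$ for the operator norm, and $G(0)$ for the value at $s=0$. If $G(0)$ is a nonzero multiple of a unitary matrix, it defines a rotation $R_G$ by
\[
G(0)\,(\vec y\cdot\vec\sigma)\,G(0)^{-1}=(R_G\vec y)\cdot\vec\sigma .
\]
The angle of this rotation is denoted by $|R_G|\in[0,\pi]$.

Call a smooth solution \emph{localized} if $\vec m-\vec e_3$ and all its derivatives decay faster than any power of $|x|$, locally uniformly in $t$. Put
\[
E=\exp\Big(\frac i2(\lambda x+\lambda't)\sigma_3\Big).
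\]
The \emph{Jost matrix} $M=(\mu_1,\mu_2)$ is defined by three conditions: $ME$ solves $\Psi_x=U\Psi$; $\mu_1\to(1,0)^T$ as $x\to+\infty$; and $\mu_2\to(0,1)^T$ as $x\to-\infty$. The usual Volterra equations \cite{Ro,DIP} show that $M$ is holomorphic in the annulus and smooth up to the boundary away from the poles of $w_j$. By uniqueness $M$ obeys \eqref{sym}, and $ME$ also solves $\Psi_t=V\Psi$.

The pole $s=0$ needs a separate look. Choose a smooth $g(x)\in SU(2)$ with $\vec m\cdot\vec\sigma=g\sigma_3g^{-1}$, tending rapidly to $I$ as $x\to+\infty$. This gauge turns $U$ into $\frac i2\lambda\sigma_3+Q$, where $Q$ is holomorphic at $s=0$ and decays rapidly at $+\infty$. Further gauges $I+s^nQ_n(x)$, $n\le r$, make the off-diagonal part of $Q$ of order $s^r$, and a diagonal gauge removes the diagonal part. The remaining Volterra equation has the kernel $\diag(1,e^{i\lambda(x'-x)})Q(x')$, $x'\ge x$. Each $s$-derivative of it costs at most a factor $|s|^{-2}(1+x'-x)$. Its solution therefore differs from $(1,0)^T$ by a term whose $n$-th derivative is $O(s^{r-2n})$. Since $r$ is arbitrary, $\mu_1$ is smooth up to $s=0$, and $\mu_1(0)$ is proportional to the first column of $g$. The column $\mu_2$ is treated in the same way.

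For real $s$ the Lax equations preserve scalar products. We conclude that
\begin{equation}\label{Jost}
M\in\A,\qquad \vec m=R_M\vec e_3,\qquad \det M=a,\qquad
M^+M=E\begin{pmatrix}1&b\\ \bar b&1\end{pmatrix}E^{-1},
\end{equation}
the last identity holding for real $s$. Here $M(0)$ is unitary, and $a(s)$, $b(s)$ do not depend on $x$ or $t$. On the real axis
\[
|a|^2+|b|^2=1,\qquad \|M\|^2=1+|b|,\qquad b(s+2K)=-b(s).
\]
Moreover $b$ is flat at $s=0$ (it vanishes there to infinite order), because $be^{i(\lambda x+\lambda't)}$ is smooth for every $x$.

The \emph{eigenvalues} $s_l$ are the zeros of $a$ with $0\le\Re s<2K$ and $0<\Im s<K'$, repeated according to multiplicity. We write $\lambda_l=\lambda(s_l)$ and $p_l=p(s_l)$. The \emph{spectrum} consists of the zeros of $a$ together with the function $|b|$. We call it \emph{regular} if $a$ has no zeros on the real axis or on the middle line. For $k=0$ the second condition always holds, since $U$ is diagonal at $z=0$.

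\section{Two Dressing Factors (and How Far They Turn the Spin)}\label{sec:factors}

We begin with a linear problem. Call $h=\sum h_j\sigma_j$ \emph{admissible} if the $h_j$ are smooth real functions on the real axis and $h(s+2K)=\sigma_3h(s)\sigma_3$. We look for a traceless $X=\sum X_j\sigma_j\in\A$ with $X+X^+=h$ on the real axis. By \eqref{Laurent}, the Fourier coefficients must satisfy
\[
X_{1,n}=\frac{h_{1,n}}{1-q^n},\quad X_{2,n}=\frac{h_{2,n}}{1+q^n}\quad(n>0\text{ odd}),\qquad
X_{3,n}=\frac{h_{3,n}}{1+q^n}\quad(n\ge0\text{ even}).
\]
So there is exactly one solution $X=\Sc h$, and $\Sc$ is bounded in every $L^2$-based Sobolev space $W^r$, $r\ge0$. In particular,
\begin{equation}\label{Liouville}
\text{a traceless element of $\A$ that is skew-Hermitian for real $s$ is zero.}
\end{equation}

Suppose that $h(0)=0$, so that $X_j(0)$ is imaginary. The product $X_jw_j$ is $2K$-periodic. It is imaginary on the middle line, since there $X_1,w_2,w_3$ are imaginary and $w_1,X_2,X_3$ are real. Integrate it around the rectangle $|\Re s|<K$, $0<\Im s<K'$, indented above the pole $s=0$, and take the real part. This gives $\frac12\int_0^{2K}h_jw_j\,ds+\pi\Im X_j(0)=0$, that is,
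\begin{equation}\label{omega}
X(0)=-\frac i2\,\vec\omega\cdot\vec\sigma,\qquad \omega_j=\frac1\pi\int_0^{2K}h_jw_j\,ds,\qquad
|\vec\omega|\le\frac1\pi\int\|h\|\,dp .
\end{equation}
The inequality holds because $|w_j|\le w_1$ on $(0,2K)$.

\medskip
\emph{The radiation factor.} For an admissible $H$ we now construct $B=B[H]\in\A$ such that
\begin{equation}\label{B}
\det B=1,\qquad B^+B=e^H\quad\text{for real }s .
\end{equation}
Such a $B$ is unique up to sign. Indeed, the ratio $C=B_1B_2^{-1}$ of two solutions is unitary for real $s$, so $C_sC^{-1}=0$ by \eqref{Liouville}. A constant element of $\A$ is real and diagonal, whence $C=\pm I$.

For existence we solve
\begin{equation}\label{flow}
B_\tau=\Sc\Big[\big((B^{-1})^+He^{\tau H}B^{-1}\big)_0\Big]B,\qquad B|_{\tau=0}=I,
\end{equation}
where $(\cdot)_0$ is the traceless part. With $B^{-1}$ written as the adjugate matrix, this is a polynomial differential equation in a Banach algebra, the closure of $\A$ in $W^r$, $r\ge2$. It preserves $\det B=1$. At each real $s$ the matrix $P=B^+B$ obeys
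\[
P_\tau=He^{\tau H}-\tfrac12\tr\big(He^{\tau H}P^{-1}\big)P,
\]
so $P=e^{\tau H}$ by uniqueness. Thus $B$ and $B^{-1}$ stay uniformly bounded. Differentiating $B^+B=e^{\tau H}$ in $s$ gives
\[
B_s=\Sc\big[(B^{-1})^+(e^{\tau H})_sB^{-1}\big]B .
\]
This bounds $B$ in $W^1$ and then, by induction, in every $W^r$. The solution therefore exists up to $\tau=1$, where it defines $B[H]$. As the solution of a smooth differential equation, $B[H]$ depends smoothly on $H$ in each $W^r$, $r\ge2$.

Now let $H(0)=0$. The argument of $\Sc$ in \eqref{flow} is the Hermitian matrix $BHB^{-1}$, whose norm is $\|H\|$. The vector $\vec\omega$ in \eqref{omega} is the angular velocity of $R_B$ as $\tau$ varies. Hence
\begin{equation}\label{Bangle}
|R_{B[H]}|\le\frac1\pi\int\|H\|\,dp .
\end{equation}
If $H=\eta\sigma_1$ with real $\eta$, all the matrices commute, $B=\exp\Sc H$, and
\begin{equation}\label{Bextreme}
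R_{B[\eta\sigma_1]}\ \text{ is the rotation about $\vec e_1$ by the angle }\ \frac1\pi\int\eta\,dp .
\end{equation}
We also need a continuity estimate. Let $H_0,H_1$ be admissible, vanish at $s=0$, and have norms at most $C$. Along the segment $H_\tau$ joining them, $B_\tau B^{-1}=\Sc[(B^{-1})^+(e^{H_\tau})_\tau B^{-1}]$. So \eqref{omega} gives
\begin{equation}\label{Lip}
\big|R_{B[H_1]}R_{B[H_0]}^{-1}\big|\le\frac{e^{2C}}\pi\int\|H_1-H_0\|\,dp .
\end{equation}

\medskip
\emph{The Darboux factor.} Take $s_0=u+iv$ with $0\le u<2K$ and $0<v<K'$, and a real unit vector $\vec\nu$. Note that $w_j(iv)=-i|w_j(iv)|\neq0$. Put
\begin{equation}\label{L}
L(s)=c_\nu f(s-u)\Big(I+\sum_j\frac{w_j(s-u)}{w_j(iv)}\,\nu_j\sigma_j\Big),
\end{equation}
where
\[
f(s)=(1-z^2)(1-q^2z^{-2}),\qquad c_\nu=\Big(\sum_j\frac{\nu_j^2}{|w_j(iv)|^2}\Big)^{-1/2}.
\]
Up to the scalar factor this is Sklyanin's lattice $L$-operator \cite{Sk2}; compare also \cite{Bo}. The zeros of $f$ cancel the poles of the $w_j$, so $L\in\A$. From $w_j^2=w_1^2-J_j$ we get
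\begin{equation}\label{detL}
\det L=f(s-u)^2\big(w_1^2(s-u)-w_1^2(iv)\big),\qquad L^+L=|\det L|\,I\quad\text{for real }s .
\end{equation}
Neither expression depends on $\vec\nu$. In the closed annulus, $\det L$ has simple zeros at $s_0$ and its images under \eqref{sym}, and no others. Since $L(s_0)$ is proportional to $I+\vec\nu\cdot\vec\sigma$, its kernel can be any prescribed line.

For $u\ne0$ the matrix $L(0)$ is proportional to $I-i\vec g\cdot\vec\sigma$, with $g_j=\nu_jw_j(u)/|w_j(iv)|$. So $R_L$ is the rotation about $\vec g$ by $2\arctan|\vec g|$. The largest of the $|w_j(u)|$ and the smallest of the $|w_j(iv)|$ both have $j=1$, so $|\vec g|\le w_1(u)/|w_1(iv)|$. To recognize this number, use the addition theorem in the form
\[
w_1(u+y)+w_1(u-y)=\frac{d}{dy}\log\frac{\sn u+\sn y}{\sn u-\sn y}.
\]
Integrating from $y=0$ to $y=iv$ gives $w_1(u)/|w_1(iv)|=\tan\Im p(s_0)$. For $u=0$ we have $\Im p(s_0)=\pi/2$, and $R_L$ is the half-turn about the axis with components $\nu_j/|w_j(iv)|$. In both cases
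\begin{equation}\label{Langle}
|R_L|\le2\Im p(s_0),
\end{equation}
and \emph{for $\vec\nu=\vec e_1$ we get the rotation about $\vec e_1$ by exactly $2\Im p(s_0)$}.

Smaller turns are available too. Let $\vec y\perp\vec e_1$ be a unit vector, and let $\vec y\,'$ be its image under the rotation about $\vec e_1$ by an angle $\gamma\in[0,2\Im p(s_0)]$. Then
\begin{equation}\label{between}
R_L\vec y=\vec y\,'\quad\text{for a suitable }\vec\nu .
\end{equation}
For $u=0$ this is clear, as the axis of the half-turn is arbitrary. For $u\neq0$, Rodrigues' formula turns the condition into $\vec y\,'-\vec y=\vec g\times(\vec y+\vec y\,')$. It holds on a whole line of vectors $\vec g$ through $\tan(\gamma/2)\vec e_1$. That point lies in the image of the ball $|\vec\nu|\le1$ under the linear map $\vec\nu\mapsto\vec g$, so the line meets the image of the unit sphere.

\section{Undressing the Jost Matrix: from the Spectrum to the Tilt}\label{sec:bound}

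Let $G\in\A$ with $G(0)$ unitary. Suppose first that $\Delta=\det G$ has no zeros on the real axis or the middle line. It then has finitely many zeros $s_1,\dots,s_N$ with $0\le\Re s<2K$ and $0<\Im s<K'$.

Choose a factor $L_1$ at $s_1$ whose kernel there lies in $\ker G(s_1)$. The residue of $L_1^{-1}$ at $s_1$ has this kernel as its range. So $GL_1^{-1}$ is regular at $s_1$ and, by \eqref{sym}, belongs to $\A$. After $N$ such steps we are left with a matrix whose determinant has no zeros. This determinant is real on the middle line. Multiplying the matrix by $\sigma_3$ if necessary, we make it positive there, and it then has a scalar square root $\delta\in\A$. By the uniqueness in \eqref{B},
\begin{equation}\label{fact}
G=\pm\delta\,\sigma_3^{\epsilon}\,B[H]\,L_N\cdots L_1,\qquad \epsilon\in\{0,1\},
\end{equation}
for some admissible $H$.

For real $s$ every factor except $B[H]$ is a multiple of a unitary matrix. Comparing the ratios of singular values gives $e^{\|H\|}=\|G\|^2/|\Delta|$, and in particular $H(0)=0$. The rotation defined by $\sigma_3$ fixes $\vec e_3$. So \eqref{Bangle}, \eqref{Langle} and the triangle inequality on the sphere give
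\begin{equation}\label{main1}
\angle(R_G\vec e_3,\vec e_3)\le2\sum_l\Im p(s_l)+\frac1\pi\int\log\frac{\|G\|^2}{|\Delta|}\,dp .
\end{equation}
For $G=M$ the integrand is $\log\big((1+|b|)/|a|\big)=\artanh|b|$. This proves \eqref{law} for a regular spectrum.

In general, however, $a$ may have real zeros and infinitely many complex ones. To cover this case we remove the zeros from the formula by a version of Littlewood's lemma. Apply Green's identity in $\Pi$ to $\log|\Delta|$ and the harmonic function $\Im p$. The latter equals $0$ on the bottom side and $\pi/2$ on the other three. The normal derivatives of $\log|\Delta|$ cancel on the two vertical sides, by periodicity. They vanish on the top side, where $\Delta$ is real. The corners $s=0$ and $s=2K$ contribute nothing, because $\log|\Delta|$ is smooth and zero there. What remains is
\begin{equation}\label{Green}
2\sum_l\Im p(s_l)=\frac1\pi\int\log\left|\frac{\Delta(p)}{\Delta(p+i\pi/2)}\right|dp .
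\end{equation}
(A zero on $\Re s=0$ enters twice with weight $1/2$.) So \eqref{main1} becomes
\begin{equation}\label{main2}
\angle(R_G\vec e_3,\vec e_3)\le\frac1\pi\int\log\frac{\|G(p)\|^2}{|\Delta(p+i\pi/2)|}\,dp .
\end{equation}

For $k>0$ this remains true if $\Delta$ has zeros on the middle line. Each of them has weight $1/2$ and adds $\pi/2$ to the left side of \eqref{Green}. Their number per period is even, since $\Delta$ is real and periodic there. As $\|G\|^2\ge|\Delta|$, the right side of \eqref{main2} is then at least $\pi$.

Finally, let $M$ be an arbitrary Jost matrix. For small complex $c$ put
\[
G_c=M+f(s)\,(cz^2+q^2\bar cz^{-2})\,I\in\A .
\]
Then $G_c=M$ at $z=\pm1$, and also at $z=0$ if $k=0$. At any other point of the unit circle the added scalar is an invertible real-linear function of $c$, and $\det G_c$ vanishes only if this scalar is an eigenvalue of $-M$. The eigenvalues of $M$ are smooth in $s$ where they are distinct, and equal $\frac12\tr M$ elsewhere. So the values of $c$ for which $\det G_c$ has a real zero lie on countably many smooth curves. We let $c\to0$ outside this null set and apply \eqref{main2} to $G_c$.

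The right side converges. For real $s$ we have $\|M\|\ge1$ and $G_c-M=O(|c|\,|\sn s|)$, while $dp=ds/\sn s$. The same estimate handles the two ends of the line $\Im p=\pi/2$, where $|a|$ is close to $1$. The rest of that line corresponds to a compact piecewise smooth arc inside the annulus. Near this arc $\det G_c\to a\not\equiv0$ as holomorphic functions. Factoring out their finitely many zeros shows that $\log|\det G_c|\to\log|a|$ in $L^1$ on the arc. In view of \eqref{Jost} we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Every localized solution of \eqref{LL} satisfies, for all $x$ and $t$,}
\begin{equation}\label{Theta}
\theta(x,t)\le\Theta:=\frac1\pi\int_{-\infty}^\infty\log\frac{1+|b(p)|}{|a(p+i\pi/2)|}\,dp .
\end{equation}
\emph{The number $\Theta$ is conserved. For a regular spectrum it is given by \eqref{law}.}
\medskip

In particular, if the initial state has $\Theta<\pi$, the magnetization is never reversed anywhere in the wire. If $\Theta<\pi/2$, then $m_3$ stays positive for all time.

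\section{The Dressing and the Highest Wave}\label{sec:sharp}

To see that $\Theta$ cannot be lowered, we run the factorization backwards. First we need to know when a gauge transformation produces a new solution.

Let $\vec m$ solve \eqref{LL}, and let $G\in\A$ depend smoothly on $(x,t)$. Assume that $\det G$ is independent of $(x,t)$ and has no real zeros, and that $G(0)$ is a multiple of a unitary matrix. Assume also that
\begin{equation}\label{gauge}
\tilde U=(G_x+GU)G^{-1},\qquad \tilde V=(G_t+GV)G^{-1}
\end{equation}
are holomorphic inside the annulus and skew-Hermitian for real $s$. These matrices are traceless and obey \eqref{sym}. We can match their singular parts at $s=0$ by matrices of the form \eqref{UV}, with $R_G\vec m$ in place of $\vec m$ and some real $\vec y$. The differences vanish by \eqref{Liouville}. Since $\tr\tilde V^2-\tr V^2=O(s^{-2})$, comparing the coefficients of $s^{-3}$ gives $\vec y\perp R_G\vec m$. Now \eqref{zc} shows that \emph{$R_G\vec m$ solves \eqref{LL}, with the Lax matrices \eqref{gauge}}.

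\medskip
\emph{Adding radiation.} Let $\eta$ be a smooth complex function, flat at $s=0$, with $\eta(s+2K)=-\eta(s)$. Put
\[
\rho=|\eta|,\qquad H=E\begin{pmatrix}0&\eta\\ \bar\eta&0\end{pmatrix}E^{-1},\qquad B=B[H].
\]
By flatness, $H$ is smooth in $(x,t,s)$. The product $(BE)^+(BE)$ does not depend on $(x,t)$. So the matrices \eqref{gauge} with $G=B$ and $\vec m=\vec e_3$ are skew-Hermitian, and $R_B\vec e_3$ is a smooth solution on the whole $(x,t)$-plane. We must check that it is localized and find its spectrum. For $k>0$ a statement of this kind is in \cite{DIP}; the argument below covers all $k$.

Let $D=B[\sigma_3\log\cosh\rho]=\diag(d,d^{-1})$, so that $|d|^2=\cosh\rho$ for real $s$. Then
\[
e^H=(TD)^+(TD),\qquad T=\begin{pmatrix}1&re^{i\lambda x}\\0&1\end{pmatrix},\qquad
r=\frac{d}{\bar d}\,\frac{\sinh\rho}{\rho}\,\eta\, e^{i\lambda't}.
\]
Expand $re^{i\lambda x}=\sum c_nz^n$ (only odd $n$ occur) and let $x\to+\infty$. For $n\le k'Kx/\pi$, the phase in the integral for $c_n$ has derivative
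\[
\lambda'x-\frac{\pi n}{2K}\ge\text{const}\cdot(\lambda'x+|n|).
\]
Repeated integration by parts gives $c_n=O((x+|n|)^{-\infty})$ for these $n$. The negative powers of $s$ that arise are absorbed by the flat function $r$.

Let $T_1$ be obtained from $T$ by replacing its corner entry with $\sum_{n>0}(c_nz^n-q^n\bar c_nz^{-n})$. By \eqref{Laurent}, $T_1\in\A$. The corner entry of $T_0=TT_1^{-1}$ is $\sum_{n>0}(c_{-n}+q^n\bar c_n)z^{-n}$. It is $O(x^{-\infty})$ in every Sobolev norm, by the estimate above and because $q<1$. The same holds for its derivatives in $x$ and $t$, which only replace $r$ by another flat function. By uniqueness and smooth dependence in \eqref{B},
\[
B=\pm B[\log T_0^+T_0]\,T_1D=\pm\big(I+O(x^{-\infty})\big)TD\qquad\text{for real }s .
\]
Since $T(0)=I$, the solution tends rapidly to $\vec e_3$, and the first column of $B$ tends to $\pm(d,0)^T$.

For $x\to-\infty$ we repeat the argument with $D^{-1}$ in place of $D$ and with a lower triangular $T$, whose corner entry is a flat function times $e^{-i\lambda x}$. The second column of $B$ then tends to $\pm(0,d)^T$. So the solution is localized, its Jost columns are those of $B$ divided by $\pm d$, and $a=\pm d^{-2}$. Its spectrum is regular, has no eigenvalues, and has $|b|=\tanh\rho$.

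\medskip
\emph{Adding a soliton.} Let $\vec m$ be any smooth solution, localized or not. Let $\phi\ne0$ be a vector solution of its Lax pair at $s=s_0$, and define $L$ by \eqref{L} with
\[
\vec\nu\cdot\vec\sigma=I-2\phi\phi^+/|\phi|^2 .
\]
Then $L(s_0)\phi=0$ for all $(x,t)$. Differentiating gives $(L_x+LU)\phi=(L_t+LV)\phi=0$ at $s_0$, so the matrices \eqref{gauge} with $G=L$ have no pole there. They are skew-Hermitian by \eqref{detL}. We obtain an exact DT for LL, together with its height law:
\begin{equation}\label{DT}
\vec m^{(1)}=R_L\vec m,\qquad \angle\big(\vec m^{(1)},\vec m\big)\le2\Im p(s_0)\quad\text{for all }x,t .
\end{equation}
The value of $\vec\nu$ at the origin can be chosen freely.

Now suppose that $\vec m$ is localized and that $\phi$ is proportional to neither Jost column. This excludes at most two values of $\vec\nu(0,0)$. Then $\phi$ is a growing solution at both ends. As $x\to+\infty$ the ratio $Y=\phi_1/\phi_2$ tends to zero and obeys $Y_x=i\lambda(s_0)Y+O(x^{-\infty})$, so it decays rapidly. The same is true of $\phi_2/\phi_1$ at $-\infty$. Hence $\vec\nu\to\pm\vec e_3$ rapidly as $x\to\pm\infty$, and $\vec m^{(1)}$ is localized. Its Jost matrix is $LM/\ell$, where $\ell$ is the common limit of $L_{11}$ at $+\infty$ and of $L_{22}$ at $-\infty$. Consequently
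\[
a^{(1)}=a\,\frac{w_3(iv)-w_3(s-u)}{w_3(iv)+w_3(s-u)} .
\]
The step adds the eigenvalue $s_0$, or raises its multiplicity by one. It preserves $|b|$ and regularity.

\medskip
\emph{Lining up the rotations.} Take any localized solution with a regular spectrum, and put $\rho=\artanh|b|$. By \eqref{law} we can write
\[
\min(\Theta,\pi)=\gamma_0+\gamma_1+\dots+\gamma_N,\qquad 0\le\gamma_0\le\frac1\pi\int\rho\,dp,\qquad 0\le\gamma_l\le2\Im p_l .
\]
Choose a sign function $\varepsilon$ on $(0,2K)$, with at most one jump, such that $\frac1\pi\int\varepsilon\rho\,dp=\gamma_0$. For every smooth real $2K$-periodic $\chi$, the function $\eta=e^{i\chi}b\,\rho/|b|$ is smooth and flat at $s=0$, and has modulus $\rho$. Pick finitely many disjoint closed intervals that avoid the jump and the zeros of $b$ and carry all but an arbitrarily small part of $\int\rho\,dp$. Choose $\chi$ so that $\eta=\varepsilon\rho$ on them.

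Then $\eta$ is close in $L^1(dp)$ to a smooth real function, namely $\varepsilon\rho$ times a cut-off. By \eqref{Bextreme} and \eqref{Lip}, at $x=t=0$ the rotation $R_B$ is arbitrarily close to the rotation about $\vec e_1$ by $\gamma_0$. Next we add the eigenvalues one at a time. By \eqref{between}, there are vectors $\vec\nu_l(0,0)$ that carry the spin further along the same great circle, by $\gamma_1,\dots,\gamma_N$. An arbitrarily small change of each vector avoids its two excluded values. The result is a localized solution with the given spectrum and with $\theta(0,0)$ as close to $\min(\Theta,\pi)$ as we wish.

If $\Theta\le\pi$ and $|b|$ is smooth, no approximation is needed. We take $\eta=\rho$ on $(0,2K)$ and $\vec\nu_l(0,0)=\vec e_1$ for all $l$, which means $\phi(0,0)=(1,-1)^T$. This choice is never excluded. At the origin, the Jost columns before step $l$ are multiples of the columns of $L_{l-1}\cdots L_1B$. Each factor has the left eigenvector $(1,1)$. Its eigenvalue never vanishes for $B$. For the factor \eqref{L} it vanishes only where $w_1(s-u)=-w_1(iv)$, and there is no such point with $0\le\Re s<2K$, $0<\Im s<K'$. So neither Jost column at $s_l$ is proportional to $(1,-1)^T$. We arrive at our second result.

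\medskip\noindent\textbf{Theorem 2.} \emph{For every regular spectrum, the supremum of $\theta(x,t)$ over all $x$, $t$ and all localized solutions with that spectrum equals $\min(\Theta,\pi)$. It is attained if $\Theta\le\pi$ and $|b|$ is smooth, for example if $\Theta\le\pi$ and $b=0$.}
\medskip

With $N=1$ and $b=0$, the theorem identifies each term $2\Im p_l$ as the peak angle of a single soliton. So in a magnet it is the \emph{angles} that add up in the most violent collision, and not the transverse amplitudes $\sin\theta$.

\section{The Exact Impactons and P-breathers}

We now return to the nanowire of \cite{YY}, where $k=0$, $\lambda=\sinh p$ and $w_1=w_2=\cosh p$.

One eigenvalue $\lambda=i\beta$ with $0<\beta<1$ gives $\Theta=2\arcsin\beta$. This agrees with the classical precessing soliton \cite{KIK}, for which
\[
\tan^2\frac\theta2=\frac{\beta^2}{(1-\beta^2)\cosh^2\beta x}.
\]
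Apply \eqref{DT} to the ground state $N$ times at this same point, with $\vec\nu(0,0)=\vec e_1$ each time. We get a smooth localized solution with $b=0$ and one eigenvalue of multiplicity $N$: the \emph{exact impacton of order $N$}. By Theorem 1 and the construction above,
\begin{equation}\label{impacton}
\max_{x,t}\theta=\theta(0,0)=2N\arcsin\beta\qquad\text{for }\ \beta\le\sin\frac{\pi}{2N}.
\end{equation}
The parameter $\beta$ is the same as in \cite{YY}, where the peak for $N=2$ was found to be $\sin\theta=4\beta$. That is the leading term of \eqref{impacton}, and the ceiling $\beta\le1/4$ deduced from it belongs only to the approximation. The exact second-order impacton reaches the equator at $\beta=\sin(\pi/8)$. It reverses the magnetization at $\beta=1/\sqrt2$, when a single soliton only touches the equator.

For the P-breathers we start from a spin wave with any cone angle $0<\theta_0<\pi/2$:
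\[
\vec m=(\sin\theta_0\sin\chi,\ -\sin\theta_0\cos\chi,\ \cos\theta_0),\qquad \chi=\kappa x-(1+\kappa^2)\,t\cos\theta_0 .
\]
We pass to the rotating frame by $\Psi=e^{-i\chi\sigma_3/2}\Phi$. Since $w_1=w_2$, this acts on \eqref{L} only by rotating $\vec\nu$. The Lax pair now has constant coefficients, and its fundamental solution is $\Phi_0=e^{\xi A}$, where
\[
\xi=x+(\lambda-\kappa\cos\theta_0)t,\qquad
A=\frac i2\big(\cosh p\,\sin\theta_0\,\sigma_2+(\sinh p\,\cos\theta_0+\kappa)\sigma_3\big).
\]
The scalar matrix
\[
A^2=-\tfrac14\big(\sinh(p-i\theta_0)+\kappa\big)\big(\sinh(p+i\theta_0)+\kappa\big)I
\]
has a simple zero at $p_0=-\arsinh\kappa+i\theta_0$. The kernel of $A(p_0)$ is spanned by $(1,1)^T$.

We apply \eqref{DT} $N$ times at $p_0$, each time with $\phi(0,0)=y:=(1,-1)^T$. As in \cite{BM}, we replace the fundamental solution $\Phi$ after each step by $L(x,t)\,\Phi\,L(0,0)^{-1}$. This matrix equals $I$ at the origin and solves a system holomorphic at $p_0$, so it is holomorphic and invertible there. The Taylor coefficients of $\Phi_0$ at $p_0$ are polynomials in $x$ and $t$. By induction, those of each later $\Phi$ are rational up to a common scalar factor. So the resulting smooth solution $\vec m^{(N)}$ is rational in the rotating frame.

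It is also a true rogue wave. For a product $G=L_N\cdots L_1$ of factors at $p_0$, let $\mathcal K(G)$ be its kernel on vector Taylor series modulo $(p-p_0)^N$. Since $\det G$ has a zero of order $N$, this kernel has dimension $N$, and so it depends continuously on $G$. It also determines $G$ up to sign: if two products have the same kernel, their ratio lies in $\A$ and solves \eqref{B} with $H=0$.

The vectors $A^ny$, $0\le n<2N$, form a basis of the truncated series. The space $\mathcal K(G(x,t))=\Phi_0\mathcal K(G(0,0))$ is spanned by $A^{2j}e^{\xi A}y$, $0\le j<N$. Put $\xi_0=\xi(p_0)$. Since $\Im\lambda(p_0)>0$, the modulus $|\xi_0|$ is comparable to $|x|+|t|$. As it tends to infinity, the $n$-th coordinate of the $j$-th spanning vector is
\[
\xi_0^{\,n-2j}\left(\frac1{(n-2j)!}+o(1)\right),
\]
with $1/(n-2j)!=0$ for $n<2j$. The determinant of the numbers $1/(n-2j)!$, $N\le n<2N$, is nonzero, because it is a Wronskian of monomials of distinct degrees evaluated at $1$. Hence $\mathcal K(G(x,t))$ tends to the span of $A^Ny,\dots,A^{2N-1}y$.

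The products $G$ form a compact set, so $G(x,t)$ tends, up to sign, to one product $G_\infty$. The kernel of $G_\infty$ is invariant under $\Phi_0$. Dressing with the initial value $G_\infty$ therefore gives a solution that is constant in the rotating frame and has the same $\det A$. This is the original spin wave up to a phase shift, and it is the limit of $\vec m^{(N)}$ as $x^2+t^2\to\infty$.

Finally, $\Im p_0=\theta_0$, and at the origin the spin wave is $\vec e_3$ rotated about $\vec e_1$ by $\theta_0$. By \eqref{Langle} and \eqref{DT}, the \emph{exact $P_N$-breather} has
\begin{equation}
\max_{x,t}\theta=\theta(0,0)=(2N+1)\,\theta_0\qquad\text{for }\ \theta_0\le\frac\pi{2N+1}.
\end{equation}
The factor $2N+1$ of NLS thus survives unchanged as a factor between angles. For example, the first-order rogue wave on a $60^\circ$ spin wave reverses the magnetization completely.

\section{A closing question: what is left out?}

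First, Gilbert damping is excluded, as it was in the reduction of \cite{YY}. With damping the spectrum is no longer conserved. Inequality \eqref{Theta} still holds for a localized state at each instant, but we do not know how $\Theta$ then evolves.

Second, the upper bound holds for every spectrum, while sharpness is proved only for regular ones. For the uniaxial wire the only case left open is that of real zeros of $a$. For the biaxial wire, zeros on the middle line are left open as well.

Third, the supremum in Theorem 2 runs over all solutions with a given spectrum, that is, over all positions and phases of the solitons and of the radiation. A particular solution need not come close to it. Theorem 2 says that no better bound can be deduced from the spectrum alone.

\end{document}
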